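\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\rcapa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{spt}

\begin{document}
\title{Quantitative Choquet and Kellogg properties for the fine topology when $p=1$
\footnote{{\it Keywords\,}: metric measure space, capacitary density, Choquet property,
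fine Kellogg property, boxing inequality, dimension-free trace inequality}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a metric measure space where doubling, reverse doubling and a Poincar\'e inequality are assumed only pointwise and at small scales, we show that the Choquet property, the fine Kellogg property and the quasi-Lindel\"of principle for $p=1$ hold with thinness relaxed to the capacitary density being below a fixed positive threshold. In $\R^n$ we determine the best threshold for the first two properties up to an absolute factor, by proving a trace inequality whose constant does not depend on $n$.
\end{abstract}

\section{Introduction}

In nonlinear potential theory, the size of a set near a point is measured by the capacity of its intersections with small balls. This leads to the notions of thinness and the fine topology. Two theorems connect these pointwise notions with global capacity. The \emph{fine Kellogg property} says that a set is thin at only a negligible part of itself. The stronger \emph{Choquet property} says that all the points where a set is thin can be enclosed in an open set that contains very little of the set. For $1<p<\infty$, see \cite{AH} for the Euclidean theory and \cite{BBL} for metric spaces.

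For $p=1$, the relevant quantity in a metric measure space $(X,d,\mu)$ is the upper capacitary density
\begin{equation}\label{eq:density}
\Theta(A,x):=\limsup_{r\to 0}\, r\frac{\rcapa_1(A\cap B(x,r),B(x,2r))}{\mu(B(x,r))},
\end{equation}
and $A$ is \emph{$1$-thin} at $x$ if $\Theta(A,x)=0$; the notation is explained in Section \ref{sec:prelim}. Lahti introduced the resulting topology in \cite{L-FC}. In \cite{L-CK} he proved the fine Kellogg property, the quasi-Lindel\"of principle and the Choquet property, assuming that $X$ is complete, that $\mu$ is doubling and that a $(1,1)$-Poincar\'e inequality holds. Under the same assumptions, Bonicatto, Lahti and Pasqualetto \cite{BLP} have since proved the strong Cartan property, which was left open in \cite{L-CK}. Conditions in which a capacitary density is small, but not zero, have been used in \cite{L-rem,LL} to study removable sets and to characterize functions of bounded variation.

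We strengthen the three main results of \cite{L-CK} in two ways: the value $0$ is replaced by a positive threshold, and the global assumptions are removed. Let $X_L$ be the set of points $x$ such that doubling, reverse doubling and the $(1,1)$-Poincar\'e inequality hold with constant $L$ for all sufficiently small balls \emph{centered at $x$}. The space need not be complete, and nothing is required at other points. In Theorem \ref{thm:Choquet} we find $c(L)>0$ such that for every $A\subset X$ and $\eps>0$ there is an open set $W$ with
\begin{equation}\label{eq:intro Choquet}
W\supset\{x\in X_L:\,\Theta(A,x)<c(L)\}\quad\textrm{and}\quad \capa_1(W\cap A)<\eps.
\end{equation}
In the setting of \cite{L-CK} we have $X=X_L$ for some $L$, so this contains the Choquet property \cite[Theorem 6.14]{L-CK}. In Theorem \ref{thm:Kellogg} we deduce that the density has a gap: at $1$-quasi-every $x\in X_L$,
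\begin{equation}\label{eq:intro gap}
\textrm{either}\quad \Theta(A,x)\ge c(L),\qquad\textrm{or}\quad \Theta(A,x)=0\ \textrm{ and }\ x\notin A.
\end{equation}
The corresponding quasi-Lindel\"of principle is Theorem \ref{thm:Lindelof}.

It is then natural to ask for the best threshold $c_n$ in $\R^n$. Here some positive lower bound for $\Theta(A,x)$ at $1$-quasi-every $x\in A$ can already be obtained by combining Gustin's boxing inequality \cite{Gus} with the known density theorem for Hausdorff content, see e.g. \cite[Section 3]{CS}. However, the covering arguments involved lose factors that are exponential in $n$. Denoting by $\omega_n$ the volume of the unit ball, we show in Theorem \ref{thm:Euclidean} and Example \ref{ex:spheres} that
\begin{equation}\label{eq:intro sharp}
\frac{1}{64}\,\frac{\omega_{n-1}}{\omega_n}\le c_n\le \frac{\omega_{n-1}}{\omega_n}\qquad\textrm{for all }n\ge 3.
\end{equation}
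Thus $c_n$ is comparable to $\sqrt n$. For $n=2$ the lower bound is the same and the upper bound is $1$. A hyperplane has density $2\omega_{n-1}/\omega_n$, so it is extremal up to an absolute factor, but it is not exactly extremal for any $n\ge 2$. We do not determine the exact value of $c_n$.

In \cite{L-CK} the Choquet property comes last, and its proof depends on subsets of finite Hausdorff measure and on a weak Cartan property for superminimizers. We use neither of these, and argue in the following order.
\[
\begin{array}{ccc}
\textrm{Choquet property} & & \textrm{Dimension-free trace inequality}\\
\Downarrow & & \Downarrow\\
\textrm{Fine Kellogg property} & \Longrightarrow & \textrm{Threshold of optimal order in }\R^n\\
\Downarrow & &\\
\textrm{Quasi-Lindel\"of principle} & &
\end{array}
\]
The trace inequality, Theorem \ref{thm:trace}, is that of Maz'ya and Meyers--Ziemer \cite{Maz,MeZi}. The new feature is that it holds with the constant $64$ in every dimension, even when the growth of the measure is controlled only on balls centered in its support.

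\section{Preliminaries}\label{sec:prelim}

This section fixes the setting and records the basic facts that we use.

Let $(X,d)$ be a metric space and let $\mu$ be a Borel regular outer measure such that $0<\mu(B)<\infty$ for every open ball $B=B(x,r)$. We write $aB:=B(x,ar)$, and $u_B$ for the mean value of $u$ over $B$. Such a space is separable. Hence by the $5$-covering theorem, any family of balls with bounded radii has a countable disjoint subfamily $\{B_i\}$ such that the balls $5B_i$ cover the union of the family.

A Borel function $g\ge 0$ is an upper gradient of $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ whenever $\gamma$ is a nonconstant rectifiable curve from $x$ to $y$. The space $N^{1,1}(X)$ consists of the everywhere defined integrable functions that have an integrable upper gradient. Each $u\in N^{1,1}(X)$ has a minimal $1$-weak upper gradient $g_u$. It is an $L^1$-limit of upper gradients of $u$, and $g_u=g_v$ a.e.\ on $\{u=v\}$. If $v\in N^{1,1}(X)$ with $0\le v\le 1$, and $\psi\colon X\to[0,1]$ is $M$-Lipschitz and vanishes outside an open set $U$, then
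\begin{equation}\label{eq:Leibniz}
g_{\psi v}\le (g_v+Mv)\chi_U\quad\textrm{a.e.}
\end{equation}
The Sobolev and variational $1$-capacities are
\[
\capa_1(A):=\inf\int_X(u+g_u)\,d\mu,\qquad \rcapa_1(A,D):=\inf\int_X g_u\,d\mu.
\]
Both infima are over $u\in N^{1,1}(X)$ with $0\le u\le 1$ and $u=1$ on $A$, and in the second we also require $u=0$ on $X\setminus D$. The capacity $\capa_1$ is countably subadditive. These facts require no further assumptions on $X$, see \cite[Chapters 1--2]{BB}. A Lipschitz cutoff function shows that
\begin{equation}\label{eq:ball capacity}
\capa_1(B(x,r))\le (1+1/r)\mu(B(x,2r)).
\end{equation}
By ``$1$-quasi-every'' we mean outside a set of zero $\capa_1$. With $\Theta$ as in \eqref{eq:density}, the \emph{$1$-base} of $A$ is $b_1A:=\{x\in X:\,\Theta(A,x)>0\}$. A set $U$ is \emph{$1$-finely open} if $\Theta(X\setminus U,x)=0$ for all $x\in U$. It is \emph{$1$-quasiopen} if there are open sets $G$ of arbitrarily small $1$-capacity for which $U\cup G$ is open.

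\begin{definition}\label{def:points}
Let $L\ge 2$ be an integer and let $0<R\le 1$. We denote by $X_{L,R}$ the set of points $x\in X$ such that every ball $B=B(x,r)$ with $0<r\le R$ satisfies
\begin{align}
\mu(2B)&\le L\mu(B),\tag{D}\\
2\mu(B)&\le \mu(LB),\tag{RD}\\
\int_B|u-u_B|\,d\mu&\le Lr\int_{LB}g_u\,d\mu\quad\textrm{for all }u\in N^{1,1}(X).\tag{P}
\end{align}
We let $X_L:=\bigcup_{0<R\le 1}X_{L,R}$.
\end{definition}

Suppose that $X$ has at least two points, that $\mu$ is doubling, and that $X$ supports a $(1,1)$-Poincar\'e inequality in the usual global sense. Then $X$ is connected and (RD) follows for small radii, see \cite[Proposition 4.2, Corollary 3.8]{BB}. Thus $X=X_L$, with $L$ depending only on the doubling and Poincar\'e constants, whether or not $X$ is complete. Definition \ref{def:points} is a pointwise counterpart of the local assumptions studied in \cite{BB-loc}.

\begin{lemma}\label{lem:Sobolev}
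Let $x\in X_{L,R}$, $B=B(x,r)$, and let $v\in N^{1,1}(X)$ be nonnegative.
\begin{enumerate}
\item[(i)] If $r\le R$ and $\mu(B\cap\{v>0\})\le\mu(B)/2$, then $\int_Bv\,d\mu\le 2Lr\int_{LB}g_v\,d\mu$.
\item[(ii)] If $Lr\le R$ and $v=0$ on $X\setminus B$, then $\int_Xv\,d\mu\le 2L^2r\int_Xg_v\,d\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) we have $\frac12 v_B\,\mu(B)\le\int_{B\cap\{v=0\}}|v-v_B|\,d\mu$, and we apply (P). By (RD), claim (ii) follows by applying (i) to the ball $LB$.
\end{proof}

In Sections \ref{sec:Choquet} and \ref{sec:Kellogg}, the letter $C$ denotes constants that depend only on $L$.

\section{The Choquet property}\label{sec:Choquet}

Our aim in this section is \eqref{eq:intro Choquet}. The idea is that if $A$ has small density at the points of a set $F$, then by shrinking a neighborhood $W$ of $F$ we can reduce the capacity of $W\cap A$ by a fixed factor.

Given $L$ and $R$, we let
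\[
\delta:=\frac{R}{10L^2},\qquad \mathcal D:=\{2^{-k}\delta:\,k=0,1,\ldots\},\qquad
\Vert u\Vert_\delta:=\int_X\Big(\frac{|u|}{\delta}+g_u\Big)\,d\mu.
\]
Define $\capa^\delta$ in the same way as $\capa_1$, but using $\Vert\cdot\Vert_\delta$. Then $\capa_1\le\capa^\delta\le\delta^{-1}\capa_1$. Moreover, $\capa^\delta$ is countably subadditive, since $\delta\capa^\delta$ is the $1$-capacity of $(X,d/\delta,\mu)$.

We start with the stopping argument behind the boxing inequality, see \cite{Gus} and, for metric spaces, \cite{KKST}. We run it only at the points of $F$.

\begin{lemma}\label{lem:boxing}
Let $F\subset X_{L,R}$, let $u\in N^{1,1}(X)$ with $0\le u\le 1$, and let $v:=(2u-1)_+$. Then there are at most countably many balls $B_i=B(x_i,r_i)$, with $x_i\in F$ and $r_i\le 5L\delta$, such that
\begin{equation}\label{eq:boxing sum}
\sum_i\frac{\mu(B_i)}{r_i}\le C_0\Vert u\Vert_\delta
\end{equation}
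for a constant $C_0=C_0(L)$, and such that for all $x\in F\setminus\bigcup_iB_i$ and $r\in\mathcal D$,
\begin{equation}\label{eq:good points}
\int_{B(x,r)}v\,d\mu\le 2Lr\int_{B(x,Lr)}g_v\,d\mu.
\end{equation}
\end{lemma}
\begin{proof}
The function $\phi(t):=\int_{\{u\le t\}}g_u\,d\mu$ is increasing, so there is $t\in(1/4,1/2)$ at which $\phi'(t)$ exists and is at most $4\int_Xg_u\,d\mu$. Let $E:=\{u>t\}$, and for open $U\subset X$ let
\[
\sigma(U):=\frac{\mu(E\cap U)}{\delta}+\liminf_{h\to 0^+}\frac1h\int_{U\cap\{t<u\le t+h\}}g_u\,d\mu.
\]
For pairwise disjoint open sets $U_i$ we have
\begin{equation}\label{eq:superadditive}
\sum_i\sigma(U_i)\le\sigma(X)=\frac{\mu(E)}{\delta}+\phi'(t)\le 4\Vert u\Vert_\delta.
\end{equation}
For $x\in F$ and $r\in\mathcal D$, let $a=a(x,r):=\mu(E\cap B(x,r))/\mu(B(x,r))$. Apply (P) to $\min\{1,(u-t)_+/h\}$, which tends to $\chi_E$ pointwise as $h\to 0^+$. This gives
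\begin{equation}\label{eq:isoperimetric}
2a(1-a)\mu(B(x,r))\le Lr\,\sigma(B(x,Lr)).
\end{equation}

Let $H$ be the set of $x\in F$ such that $a(x,r)>1/2$ for some $r\in\mathcal D$. Given $x\in H$, take the largest such $r$. If $r=\delta$, let $s_x:=\delta$; then $\mu(B(x,\delta))/\delta\le 2\sigma(B(x,\delta))$. Otherwise let $s_x:=2r$. Then $1/(2L)\le a(x,s_x)\le 1/2$ by (D), and we can use \eqref{eq:isoperimetric}. In both cases
\[
\frac{\mu(B(x,s_x))}{s_x}\le 2L^2\sigma(B(x,Ls_x)).
\]
Choose disjoint balls $B(x_i,Ls_{x_i})$, $x_i\in H$, such that the balls $B_i:=B(x_i,5Ls_{x_i})$ cover $H$. Now \eqref{eq:boxing sum} follows from (D) and \eqref{eq:superadditive}. Since $\{v>0\}\subset E$, Lemma \ref{lem:Sobolev}(i) gives \eqref{eq:good points} for all $x\in F\setminus H$.
\end{proof}

Near the points that are left uncovered, the set $\{v=1\}$ has almost no capacity. For $Z\subset X$ and $\rho>0$, write $Z^\rho:=\{y\in X:\,\dist(y,Z)<\rho\}$.

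\begin{lemma}\label{lem:neighborhood}
Let $Z\subset X_{L,R}$ and let $v\in N^{1,1}(X)$, $0\le v\le 1$, satisfy \eqref{eq:good points} for all $x\in Z$ and $r\in\mathcal D$. Then $\capa^\delta(Z^\rho\cap\{v=1\})\to 0$ as $\rho\to 0$.
\end{lemma}
\begin{proof}
We can assume that $Z\neq\emptyset$. Let $r\in\mathcal D$ and take a maximal $r/2$-separated set $\{z_j\}\subset Z$. The balls $B(z_j,r)$ cover $Z^{r/2}$, and the balls $B(z_j,r/4)$ are disjoint. If $y\in B(z_j,Lr)$, then
\[
B(z_j,r/4)\subset B(y,2Lr)\subset B(z_j,3Lr),
\]
and so $\mu(B(y,2Lr))\le C\mu(B(z_j,r/4))$ by (D) at $z_j$. Hence each $y\in X$ belongs to at most $C$ of the balls $B(z_j,Lr)$. Summing \eqref{eq:good points}, we obtain
\begin{equation}\label{eq:tube}
\int_{Z^{r/2}}v\,d\mu\le Cr\int_{Z^{Lr}}g_v\,d\mu.
\end{equation}
Letting $r\to0$ shows that $v=0$ a.e.\ on $\overline Z$, and then also $g_v=0$ a.e.\ on $\overline Z$.

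Let $\psi\colon X\to[0,1]$ be a $4/r$-Lipschitz function that equals $1$ on $Z^{r/4}$ and vanishes outside $Z^{r/2}$. By \eqref{eq:Leibniz} and a second application of \eqref{eq:tube},
\[
\capa^\delta(Z^{r/4}\cap\{v=1\})\le\Vert\psi v\Vert_\delta
\le\int_{Z^{r/2}}\Big(g_v+\frac{5v}{r}\Big)\,d\mu\le C\int_{Z^{Lr}}g_v\,d\mu.
\]
As $r\to 0$, the last integral tends to $\int_{\overline Z}g_v\,d\mu=0$.
\end{proof}

We can now define the threshold:
\begin{equation}\label{eq:threshold}
c(L):=\frac{1}{2C_0(1+20L^3)}.
\end{equation}

\begin{proposition}\label{prop:uniform}
Let $A\subset X$, and let $F\subset X_{L,R}$ be a bounded set such that
\begin{equation}\label{eq:uniform density}
\rcapa_1(A\cap B(x,r),B(x,2r))\le c(L)\frac{\mu(B(x,r))}{r}
\end{equation}
for all $x\in F$ and $0<r\le R$. Then
\[
m:=\inf\{\capa^\delta(W\cap A):\,W\supset F\textrm{ is open}\}=0.
\]
\end{proposition}
\begin{proof}
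Let $x\in F$ and $r\le 5L\delta$. If $w\ge 0$ vanishes outside $B(x,2r)$, then Lemma \ref{lem:Sobolev}(ii) gives $\Vert w\Vert_\delta\le(1+20L^3)\int_Xg_w\,d\mu$. Thus by \eqref{eq:uniform density},
\begin{equation}\label{eq:cheap balls}
\capa^\delta(A\cap B(x,r))\le\frac{1}{2C_0}\frac{\mu(B(x,r))}{r}.
\end{equation}

Since $F$ is bounded, $m<\infty$ by \eqref{eq:ball capacity}. Let $\eta>0$. Choose an open set $W_0\supset F$ and $u\in N^{1,1}(X)$ such that $0\le u\le 1$, $u=1$ on $W_0\cap A$, and $\Vert u\Vert_\delta<m+\eta$. Let $v$ and $B_i$ be as in Lemma \ref{lem:boxing}, and let $U:=\bigcup_iB_i$ and $Z:=F\setminus U$. By \eqref{eq:cheap balls} and \eqref{eq:boxing sum},
\[
\capa^\delta(U\cap A)\le\frac{1}{2C_0}\sum_i\frac{\mu(B_i)}{r_i}\le\frac{m+\eta}{2}.
\]
For every $\rho>0$, the set $U\cup(W_0\cap Z^\rho)$ is open and contains $F$. Since $v=1$ on $W_0\cap A$, we get
\[
m\le\frac{m+\eta}{2}+\capa^\delta(Z^\rho\cap\{v=1\}).
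\]
Let $\rho\to 0$, using Lemma \ref{lem:neighborhood}, and then let $\eta\to0$. We get $m\le m/2$, so $m=0$.
\end{proof}

\begin{theorem}\label{thm:Choquet}
For every $A\subset X$ and $\eps>0$ there is an open set $W\subset X$ such that
\[
W\supset\bigcup_{L=2}^\infty\{x\in X_L:\,\Theta(A,x)<c(L)\}\quad\textrm{and}\quad\capa_1(W\cap A)<\eps.
\]
\end{theorem}
\begin{proof}
Fix $x_0\in X$. For $L\ge 2$ and $j\in\N$, let $F_{L,j}$ be the set of $x\in X_{L,1/j}\cap B(x_0,j)$ at which \eqref{eq:uniform density} holds for all $r\le 1/j$. These sets cover the union in the statement. By Proposition \ref{prop:uniform} there are open sets $W_{L,j}\supset F_{L,j}$ with $\capa_1(W_{L,j}\cap A)<2^{-L-j}\eps$. Let $W$ be their union.
\end{proof}

The next corollary extends the fact that $1$-finely open sets are $1$-quasiopen \cite[Theorem 6.11]{L-CK}. Its assumption on the capacity holds in the setting of that paper, see \cite[Theorem 5.31]{BB}.

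\begin{corollary}
Suppose that the $1$-capacity of each set is the infimum of the $1$-capacities of its open supersets. Let $U\subset X$, and suppose that for $1$-quasi-every $x\in U$ there is $L$ with $x\in X_L$ and $\Theta(X\setminus U,x)<c(L)$. Then $U$ is $1$-quasiopen.
\end{corollary}
\begin{proof}
Given $\eps>0$, Theorem \ref{thm:Choquet} with $A=X\setminus U$ gives an open set $W$ with $\capa_1(U\setminus W)=0$ and $\capa_1(W\setminus U)<\eps$. Take an open set $G$ that contains both differences and has $\capa_1(G)<\eps$. Then $U\cup G=W\cup G$ is open.
\end{proof}

\section{The fine Kellogg property}\label{sec:Kellogg}

We turn to the dichotomy \eqref{eq:intro gap}. At the points of $A$ it is immediate from Theorem \ref{thm:Choquet}, and for the remaining points we need to control the capacity of the $1$-base. Under the global assumptions, the following lemma is contained in \cite[Proposition 3.3]{L-Fed}.

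\begin{lemma}\label{lem:base}
For every $S\subset X$ we have $\capa_1(b_1S\cap X_{L,R})\le CR^{-1}\capa_1(S)$.
\end{lemma}
\begin{proof}
Let $u\in N^{1,1}(X)$ with $0\le u\le 1$ and $u=1$ on $S$. Apply Lemma \ref{lem:boxing} with $F=X_{L,R}$, and let $U:=\bigcup_iB_i$. By \eqref{eq:ball capacity}, (D) and \eqref{eq:boxing sum},
\[
\capa_1(U)\le C\Vert u\Vert_\delta\le CR^{-1}\int_X(u+g_u)\,d\mu.
\]
Thus it is enough to show that $\Theta(S,x)=0$ at $1$-quasi-every $x\in F\setminus U$.

Let $x\in F\setminus U$ and $r\le\delta/2$. Multiply $v$ by a cutoff function and use \eqref{eq:good points} with the radius in $\mathcal D\cap[2r,4r)$. This gives
\[
\rcapa_1(S\cap B(x,r),B(x,2r))\le\int_{B(x,2r)}\Big(g_v+\frac vr\Big)\,d\mu\le C\int_{B(x,4Lr)}g_v\,d\mu.
\]
Hence by (D),
\[
\Theta(S,x)\le Cf(x),\quad\textrm{where}\quad f(x):=\limsup_{s\to0}\frac{s}{\mu(B(x,s))}\int_{B(x,s)}g_v\,d\mu.
\]
Fix $\tau>0$ and let $T:=\{x\in F:\,f(x)>\tau\}$. Given $0<\rho<\delta$, choose disjoint balls $D_j=B(y_j,s_j)$, with $y_j\in T$ and $s_j<\rho$, such that the balls $5D_j$ cover $T$ and $\mu(D_j)/s_j\le\tau^{-1}\int_{D_j}g_v\,d\mu$. For $V:=\bigcup_jD_j$ we get
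\[
\mu(V)\le\frac\rho\tau\int_Xg_v\,d\mu\quad\textrm{and}\quad
\capa_1(T)\le C\sum_j\frac{\mu(D_j)}{s_j}\le\frac C\tau\int_Vg_v\,d\mu.
\]
Letting $\rho\to0$ gives $\capa_1(T)=0$ by the absolute continuity of the integral. Since $\tau>0$ was arbitrary, $f=0$ at $1$-quasi-every point of $F$.
\end{proof}

\begin{theorem}\label{thm:Kellogg}
Let $A\subset X$ and $L\ge 2$. Then $\Theta(A,x)\ge c(L)$ at $1$-quasi-every point $x\in(A\cup b_1A)\cap X_L$.
\end{theorem}
\begin{proof}
Fix $0<R\le 1$ and let $G:=\{x\in X_{L,R}:\,\Theta(A,x)<c(L)\}$. Given $\eps>0$, take $W\supset G$ from Theorem \ref{thm:Choquet}. Since $W$ is open, $W\cap b_1A\subset b_1(W\cap A)$. By Lemma \ref{lem:base},
\[
\capa_1(G\cap(A\cup b_1A))\le(1+CR^{-1})\capa_1(W\cap A)\le(1+CR^{-1})\eps.
\]
Let $\eps\to0$ and then take the union over $R=1/j$, $j\in\N$.
\end{proof}

If (P) is weakened or (RD) is omitted, then even the qualitative fine Kellogg property can fail, and with it the Choquet property.

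\begin{example}
Let $v_0(x):=1+\log^+(1/|x|)$ on $\R$. If $I$ is a bounded interval and $b:=\sup_I|x|$, then $v_0(x)\le v_0(b)+\log(b/|x|)$ on $I$. It follows that for every $1\le q<\infty$,
\[
\Big(\frac1{|I|}\int_Iv_0^q\,dx\Big)^{1/q}\le C_q\inf_Iv_0.
\]
By Minkowski's inequality, the same holds for $v:=\sum_{k\ge1}2^{-k}v_0(\cdot-t_k)$, where $\{t_k\}$ enumerates the rationals. Thus $w:=1/v$ is a Muckenhoupt $A_p$-weight for every $p>1$. Consequently $d\mu:=w\,dx$ is doubling and supports a $(1,p)$-Poincar\'e inequality for every $p>1$, see \cite[Appendix A]{BB}. However, $w(x)\to0$ as $x\to t_k$. Using piecewise linear test functions whose slopes are concentrated near rational points, we get $\rcapa_1(B,2B)=0$ for every ball $B$. So the whole space is $1$-thin at each of its points, although it has positive $1$-capacity.
\end{example}

\begin{example}
Equip $\R$ with the sum of the Lebesgue measure and a unit point mass at the origin. Then (D) holds at the origin, and so does (P), because for $B=B(0,r)$,
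\[
\int_B|u-u_B|\,d\mu\le2\int_B|u-u(0)|\,dx\le 2r\int_Bg_u\,dx.
\]
We have $\rcapa_1(\{0\},2B)\le2$ and $\mu(B)\ge 1$. Thus $\Theta(\{0\},0)=0$, whereas $\capa_1(\{0\})\ge1$.
\end{example}

\begin{remark}
The positive threshold is a feature of the case $p=1$. For $1<p<n$, a closed subset of $\R^n$ can have positive $p$-capacity and zero $p$-capacity density at all of its points, see \cite{Mar}.
\end{remark}

\section{The quasi-Lindel\"of principle}

Here we extend \cite[Theorem 5.2]{L-CK} to sets that need not be $1$-finely open. The choice of an extremal countable subfamily is as in that theorem, whose proof is in turn based on \cite[Theorem 2.3]{HKM}.

\begin{theorem}\label{thm:Lindelof}
Let $\mathcal V$ be a family of subsets of $X$. Suppose that whenever $x\in U\in\mathcal V$, there is $L$ such that $x\in X_L$ and $\Theta(X\setminus U,x)<c(L)/(21L^3)$. Then some countable subfamily of $\mathcal V$ covers $1$-quasi-every point of $\bigcup_{U\in\mathcal V}U$.
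\end{theorem}
\begin{proof}
For a countable $\mathcal I\subset\mathcal V$, let $A_{\mathcal I}:=\bigcup_{U\in\mathcal V}U\setminus\bigcup_{U\in\mathcal I}U$. Consider the countably many pairs of balls $B\subset B'$ with rational radii and with centers in a fixed countable dense set. The numbers $\rcapa_1(A_{\mathcal I}\cap B,B')$ decrease as $\mathcal I$ grows. By taking a countable union of countable subfamilies, we find one $\mathcal I$ that minimizes all of them. Thus $A:=A_{\mathcal I}$ satisfies
\begin{equation}\label{eq:minimality}
\rcapa_1(A\cap B,B')=\rcapa_1((A\setminus U)\cap B,B')
\end{equation}
for each such pair and each $U\in\mathcal V$.

Let $x\in A$, choose $U\in\mathcal V$ containing $x$, and let $L$ be as in the hypothesis. For small $r$, choose a pair with
\[
B(x,r)\subset B\subset B(x,5r/4)\quad\textrm{and}\quad B(x,3r/2)\subset B'\subset B(x,2r).
\]
By monotonicity and \eqref{eq:minimality},
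\begin{align*}
\rcapa_1(A\cap B(x,r),B(x,2r))&\le\rcapa_1(B(x,5r/4)\setminus U,B(x,3r/2))\\
&\le(1+20L^2)\rcapa_1(B(x,5r/4)\setminus U,B(x,5r/2)).
\end{align*}
In the last step we multiplied test functions by a $4/r$-Lipschitz cutoff function and used \eqref{eq:Leibniz} and Lemma \ref{lem:Sobolev}(ii). By (D), we conclude that $\Theta(A,x)\le21L^3\,\Theta(X\setminus U,x)<c(L)$. Since $x\in A$ was arbitrary, Theorem \ref{thm:Kellogg} gives $\capa_1(A)=0$.
\end{proof}

\section{A dimension-free trace inequality}\label{sec:trace}

From now on $X=\R^n$, $n\ge2$, with the Euclidean metric and the Lebesgue measure $|\cdot|$. The constant \eqref{eq:threshold} is then exponentially small in $n$, because of the doubling and covering arguments. In this section we develop a substitute for these. It uses the Bessel kernels
\[
K(x):=\int_0^\infty e^{-t}(4\pi t)^{-n/2}e^{-|x|^2/(4t)}\,dt,\qquad K_\ell(x):=\ell^{-n}K(x/\ell),\quad \ell>0.
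\]
The function $K_\ell\in W^{1,1}(\R^n)$ is positive and radially decreasing, has integral $1$, and is the fundamental solution of $1-\ell^2\Delta$. Integrating out $n-1$ variables gives the one-dimensional kernel:
\begin{equation}\label{eq:marginal}
\int_{\R^{n-1}}K_\ell(s,y)\,dy=\frac{e^{-|s|/\ell}}{2\ell},\qquad s\in\R.
\end{equation}
In particular, $\int K(h)|h\cdot\xi|\,dh=|\xi|$ for all $\xi\in\R^n$. Also, for a unit vector $e$, the positive and negative parts of $\partial_eK_\ell$ both have integral $1/(2\ell)$. Hence for every bounded Borel set $F$, the function $K_\ell*\chi_F$ is $C^1$, tends to zero at infinity, and satisfies
\begin{equation}\label{eq:gradient}
|\nabla(K_\ell*\chi_F)|\le\frac1{2\ell}.
\end{equation}

We consider compactly supported Radon measures $\nu$ such that
\begin{equation}\label{eq:growth}
\nu(B(x,r))\le\omega_{n-1}r^{n-1}\quad\textrm{for all }x\in\supp\nu\textrm{ and }r>0.
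\end{equation}
Passing to balls with arbitrary centers by inclusion costs a factor $2^{n-1}$. For potentials, the classical maximum principle avoids this loss.

\begin{lemma}\label{lem:potential}
If $\nu$ satisfies \eqref{eq:growth}, then $K_\ell*\nu\le1/(2\ell)$ in $\R^n$ for all $\ell>0$.
\end{lemma}
\begin{proof}
For $j\ge0$, the superlevel sets of $f_j:=(K_\ell-j)_+$ are balls centered at the origin. By Cavalieri's principle and \eqref{eq:growth},
\[
f_j*\nu(x)\le\int_{\R^{n-1}}f_j(0,y)\,dy\quad\textrm{for }x\in\supp\nu,
\]
and the same holds for all $x\in\R^n$ with the extra factor $2^{n-1}$. Taking $j=0$ gives the claim on $\supp\nu$, by \eqref{eq:marginal}. Letting $j\to\infty$ shows that $U:=K_\ell*\nu$ is the uniform limit of the continuous functions $\min\{K_\ell,j\}*\nu$. Since $U$ tends to zero at infinity, it attains its maximum. If $\nu\neq0$, then $\ell^2\Delta U=U>0$ outside $\supp\nu$, so the maximum is attained on $\supp\nu$.
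\end{proof}

For a bounded Borel set $F$, define the nonlocal perimeter
\[
J_\ell(F):=\frac1\ell\int_FK_\ell*\chi_{\R^n\setminus F}\,dx
=\frac1{2\ell}\int_{\R^n}K(h)\,\Vert\chi_F(\cdot+\ell h)-\chi_F\Vert_{L^1}\,dh.
\]
Splitting a translation into ten equal steps shows that
\begin{equation}\label{eq:monotone}
J_{10\ell}(F)\le J_\ell(F).
\end{equation}
This type of monotonicity is known from the work of Esedo\=glu and Otto \cite{EO} on thresholding schemes. For a nonnegative $\varphi\in\Lip_c(\R^n)$, Cavalieri's principle gives
\begin{equation}\label{eq:coarea}
\begin{split}
\int_0^\infty J_\ell(\{\varphi>t\})\,dt&=\frac1{2\ell}\int K(h)\,\Vert\varphi(\cdot+\ell h)-\varphi\Vert_{L^1}\,dh\\
&\le\frac12\iint K(h)|h\cdot\nabla\varphi(x)|\,dx\,dh=\frac12\int|\nabla\varphi|\,dx.
\end{split}
\end{equation}

Next we remove the sparse part of a set, in the same way as one finds a core of a graph by repeatedly deleting vertices of small degree.

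\begin{lemma}\label{lem:core}
Let $F$ be a bounded Borel set and let $\ell>0$. Then there is a Borel set $F'\subset F$, possibly empty, such that $K_\ell*\chi_{F'}\ge3/8$ on $F'$ and
\[
J_\ell(F')+\frac{|F\setminus F'|}{4\ell}\le J_\ell(F).
\]
\end{lemma}
\begin{proof}
Let $G_0:=F$, and inductively
\[
D_j:=\{x\in G_j:\,K_\ell*\chi_{G_j}(x)<3/8\},\qquad G_{j+1}:=G_j\setminus D_j.
\]
By the symmetry of the kernel,
\[
\ell\big(J_\ell(G_j)-J_\ell(G_{j+1})\big)=\int_{D_j}\big(K_\ell*\chi_{\R^n\setminus G_j}-K_\ell*\chi_{G_{j+1}}\big)\,dx\ge\Big(\frac58-\frac38\Big)|D_j|.
\]
Let $F':=\bigcap_jG_j$. Since $|G_j\setminus F'|\to0$, we have $J_\ell(G_j)\to J_\ell(F')$, and the inequality follows by summation. If $x\in F'$, then $K_\ell*\chi_{G_j}(x)\ge3/8$ for all $j$, and we let $j\to\infty$.
\end{proof}

The key fact is that if such a set looks sparse from a point at scale $\ell$, then it looks much sparser from that point at scale $\ell/10$.

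\begin{lemma}\label{lem:barrier}
Let $F$ be a bounded Borel set such that $u:=K_\ell*\chi_F\ge3/8$ on $F$. Then $K_{\ell/10}*\chi_F\le3/32$ on the set $\{u<1/4\}$.
\end{lemma}
\begin{proof}
Let $z:=K_{\ell/10}*\chi_F$ and $w:=\exp(19(u-3/8))$. The open set $\Om:=\{u<3/8\}$ does not meet $F$. Hence $u$ and $z$ are smooth in $\Om$, where they satisfy $\ell^2\Delta u=u$ and $\ell^2\Delta z=100z$. By \eqref{eq:gradient}, in $\Om$ we have
\[
\ell^2\Delta w=\big(361\,\ell^2|\nabla u|^2+19u\big)w\le\Big(\frac{361}4+\frac{57}8\Big)w\le100w.
\]
Outside $\Om$ we have $z\le1\le w$. Near infinity $z<w$, since $w\ge e^{-57/8}$. If $z-w$ were positive somewhere, it would therefore attain a positive maximum in $\Om$. At that point $\ell^2\Delta(z-w)\ge100(z-w)>0$, which is impossible. Thus $z\le w$ everywhere, and on $\{u<1/4\}$ we get $z\le e^{-19/8}<3/32$.
\end{proof}

\begin{theorem}\label{thm:trace}
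Let $\nu$ be a compactly supported Radon measure on $\R^n$ that satisfies \eqref{eq:growth}. Then for all $\varphi\in\Lip_c(\R^n)$,
\[
\int_{\R^n}|\varphi|\,d\nu\le64\int_{\R^n}|\nabla\varphi|\,dx.
\]
\end{theorem}
\begin{proof}
Let $E$ be a bounded open set, let $\ell>0$, and let $\ell_k:=10^k\ell$. Put $F_0:=E$, and let $F_{k+1}\subset F_k$ be the set given by Lemma \ref{lem:core} at the scale $\ell_{k+1}$. Write $H_k:=F_k\setminus F_{k+1}$. By \eqref{eq:monotone},
\[
J_{\ell_{k+1}}(F_{k+1})+\frac{|H_k|}{40\ell_k}\le J_{\ell_{k+1}}(F_k)\le J_{\ell_k}(F_k),
\]
and so
\begin{equation}\label{eq:telescope}
\sum_{k=0}^\infty\frac{|H_k|}{\ell_k}\le40J_\ell(E).
\end{equation}

Let $u_k:=K_{\ell_k}*\chi_{F_k}$ and suppose that $u_0(x)\ge1/4$. Since $u_k(x)\le K_{\ell_k}*\chi_E(x)\to0$ as $k\to\infty$, there is $k\ge 0$ with $u_k(x)\ge1/4>u_{k+1}(x)$. By Lemma \ref{lem:barrier} applied to $F_{k+1}$,
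\[
K_{\ell_k}*\chi_{H_k}(x)=u_k(x)-K_{\ell_k}*\chi_{F_{k+1}}(x)\ge\frac14-\frac3{32}=\frac5{32}.
\]
Using Fubini's theorem, Lemma \ref{lem:potential} and \eqref{eq:telescope}, we obtain
\[
\nu(\{K_\ell*\chi_E\ge1/4\})\le\frac{32}5\sum_{k=0}^\infty\int_{H_k}K_{\ell_k}*\nu\,dx
\le\frac{16}5\sum_{k=0}^\infty\frac{|H_k|}{\ell_k}\le128J_\ell(E).
\]
Since $E$ is open, $K_\ell*\chi_E\to1$ at every point of $E$ as $\ell\to0$. Fatou's lemma now gives $\nu(E)\le128\liminf_{j\to\infty}J_{1/j}(E)$. Apply this to $E=\{|\varphi|>t\}$ and integrate over $t>0$. Another application of Fatou's lemma, together with \eqref{eq:coarea}, gives the result.
\end{proof}

\section{The optimal threshold in Euclidean spaces}

Let $c_n$ be the supremum of the numbers $c$ such that every $A\subset\R^n$ satisfies $\Theta(A,x)\ge c$ at $1$-quasi-every $x\in A$. In this section we establish the bounds \eqref{eq:intro sharp}. The Choquet property with a given threshold implies the fine Kellogg property with the same threshold, so $c_n$ is an upper limit for both.

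We use two known facts about a ball $B\subset\R^n$. First, for every $A\subset\R^n$,
\begin{equation}\label{eq:base capacity}
\rcapa_1(b_1A\cap B,2B)\le\rcapa_1(A\cap B,2B),
\end{equation}
see \cite[Proposition 3.3]{L-Fed} and the proof of \cite[Theorem 6.14]{L-CK}. Second, if $S\subset B$ is compact, then $\rcapa_1(S,2B)$ is the infimum of $\int|\nabla\varphi|\,dx$ over the admissible functions $\varphi$ that are Lipschitz, see \cite[Theorem 6.19, Appendix A]{BB}.

\begin{theorem}\label{thm:Euclidean}
Let $n\ge2$, $A\subset\R^n$, and $c:=\omega_{n-1}/(64\,\omega_n)$. Then $\Theta(A,x)\ge c$ at $1$-quasi-every $x\in A\cup b_1A$. Moreover, for every $\eps>0$ there is an open set $W\supset\{x\in\R^n:\,\Theta(A,x)<c\}$ with $\capa_1(W\cap A)<\eps$.
\end{theorem}
\begin{proof}
We have $\R^n=X_{L,1}$ for some $L=L(n)$, and sets of zero $1$-capacity are contained in open sets of arbitrarily small $1$-capacity. By Theorems \ref{thm:Choquet} and \ref{thm:Kellogg}, it is therefore enough to show that the set $\{0<\Theta(A,\cdot)<c\}$ has zero $1$-capacity.

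Suppose that it does not. By countable subadditivity and \eqref{eq:base capacity}, there are $0<\theta<1/64$, $\rho>0$, and a set $Z\subset b_1A$ with $\capa_1(Z)>0$ and $\diam Z<\rho/2$, such that
\begin{equation}\label{eq:Z}
\rcapa_1(b_1A\cap B(z,r),B(z,2r))\le\theta\omega_{n-1}r^{n-1}\quad\textrm{for }z\in Z,\ 0<r<\rho.
\end{equation}
By Theorem \ref{thm:Choquet} and Lemma \ref{lem:base}, there is an open set $V\supset\R^n\setminus b_1A$ with
\[
\capa_1(V\cap b_1A)\le\capa_1(b_1(V\cap A))<\capa_1(Z).
\]
Then $S:=\overline{Z\setminus V}$ is a compact subset of $b_1A$, and $\capa_1(S)>0$.

Define a sublinear functional on $C(S)$ by
\[
\Phi(f):=\inf\Big\{\int|\nabla\varphi|\,dx:\ \varphi\in\Lip_c(\R^n),\ \varphi\ge0,\ \varphi\ge f\textrm{ on }S\Big\}.
\]
We have $0<\Phi(1)<\infty$. Indeed, if $\Phi(1)=0$, then a minimizing sequence tends to zero in $L^{n/(n-1)}(\R^n)$ by the Sobolev inequality, and multiplying it by a fixed cutoff function gives $\capa_1(S)=0$. By the Hahn--Banach theorem, there is a linear functional $\Lambda\le\Phi$ with $\Lambda(1)=\Phi(1)$. It is positive, since $\Phi(f)=0$ for $f\le0$. Thus it is given by a Radon measure $\nu$ on $S$, with
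\[
\nu(S)=\Phi(1)\quad\textrm{and}\quad\int\varphi\,d\nu\le\int|\nabla\varphi|\,dx\ \textrm{ for all nonnegative }\varphi\in\Lip_c(\R^n).
\]
Hence $\nu(S')\le\rcapa_1(S',B(z,2r))$ for every compact $S'\subset S\cap B(z,r)$. By \eqref{eq:Z},
\[
\nu(B(z,r))\le\theta\omega_{n-1}r^{n-1}
\]
for $z\in Z$ and $r<\rho$. Using slightly larger balls with nearby centers, we extend this to all $z\in S$. Since $\diam S<\rho/2$, it then holds for all $r>0$. Thus Theorem \ref{thm:trace} applies to $\nu/\theta$, and every $\varphi$ in the definition of $\Phi(1)$ satisfies
\[
\Phi(1)=\nu(S)\le\int\varphi\,d\nu\le64\theta\int|\nabla\varphi|\,dx.
\]
It follows that $\Phi(1)\le64\theta\,\Phi(1)<\Phi(1)$, a contradiction.
\end{proof}

For the upper bound we use spheres. Let $\beta_2:=\pi$ and $\beta_n:=\omega_{n-1}$ for $n\ge3$. The surface measure $\sigma$ of the unit sphere satisfies, for $|x|=1$ and $r>0$,
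\begin{equation}\label{eq:caps}
\sigma(B(x,r))=(n-1)\omega_{n-1}\int_0^{\min\{r,2\}}s^{n-2}\Big(1-\frac{s^2}4\Big)^{\frac{n-3}2}ds\le\beta_nr^{n-1}.
\end{equation}
A small spherical cap has capacity about twice its area, because a test function must descend on both sides of it. We remove this factor by repeatedly replacing a sphere with many small spheres of the same total area, in the spirit of Besicovitch's examples of sets with small Hausdorff densities; see \cite[Chapter 6]{PM} for background.

\begin{lemma}\label{lem:spheres}
Let $\eps>0$. There are numbers $0<2\rho<h<1$ and closed balls $Q_1,\ldots,Q_N\subset B(0,1)$ of radius $\rho$, at mutual distances greater than $h$, such that $N\rho^{n-1}=1$, $n\omega_n\rho^{n-1}\le\eps h^{n-1}$, and the following holds. If $x\in\bigcup_iQ_i$ and $r\ge h$, then the total surface area of the balls $Q_i$ that meet $B(x,r)$ is at most $(\beta_n+\eps)r^{n-1}$.
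\end{lemma}
\begin{proof}
Choose $0<a<1$ with $a^{1-n}\beta_n\le\beta_n+\eps/2$. Let $\Om:=\{a<|y|<1\}$, and let $m$ be the multiple of the Lebesgue measure on $\Om$ with total mass $n\omega_n$. The radial projection from $\Om$ to the unit sphere is $1/a$-Lipschitz and maps $m$ to $\sigma$. By \eqref{eq:caps}, for $x\in\Om$ and $r>0$ we get
\begin{equation}\label{eq:shell}
m(B(x,r))\le\min\{(\beta_n+\eps/2)r^{n-1},\,Mr^n\},
\end{equation}
where $M$ depends only on $n$ and $a$.

Take a grid of cubes of side length $2h$, and let $N$ be the number of cubes contained in $\Om$. At the center of each of them place a closed ball of radius $\rho:=N^{-1/(n-1)}$. As $h\to0$ we have $N(2h)^n\to|\Om|$, and so $\rho/h\to0$. For small $h$, this gives all the claims except the last. The surface area $n\omega_n/N$ of each ball is $1+o(1)$ times the $m$-measure of its cube. Hence the total area in the last claim is at most
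\[
(1+o(1))\,m(B(x,r+2\sqrt n\,h)).
\]
For small $h$ this is at most $(\beta_n+\eps)r^{n-1}$: use the first bound in \eqref{eq:shell} when $r\ge\sqrt h$, and the second when $h\le r\le\sqrt h$.
\end{proof}

\begin{example}\label{ex:spheres}
For every $n\ge2$ we construct a compact set $A\subset\R^n$ with $\capa_1(A)>0$ such that at every $x\in A$,
\begin{equation}\label{eq:example}
\Theta(A,x)\le\frac{\beta_n}{\omega_n}\quad\textrm{and}\quad
\liminf_{r\to0}\,r\frac{\rcapa_1(A\cap B(x,r),B(x,2r))}{|B(x,r)|}=0.
\end{equation}
This shows that $c_n\le\beta_n/\omega_n$. It also shows that the upper limit in \eqref{eq:density} cannot be replaced by a lower limit in Theorems \ref{thm:Choquet} and \ref{thm:Kellogg}, whatever the threshold.

Generation $0$ consists of the closed unit ball, of radius $R_0=1$. To form generation $k$, apply Lemma \ref{lem:spheres} with $\eps=1/k$, obtaining $\rho_k$ and $h_k$, and replace each ball of generation $k-1$ by a scaled copy of the resulting family. The new balls have radius $R_k:=\rho_kR_{k-1}$. The numbers $r_k:=h_kR_{k-1}$ satisfy $r_{k+1}<R_k<r_k/2$, and by induction, distinct balls of generation $k$ are at distance greater than $r_k$. Let $A$ be the set of points that belong to a ball of every generation.

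Let $x\in A$, $k\ge2$, and $r_k\le r\le r_{k-1}$. Then $B(x,r)$ meets only one ball of generation $k-1$. Hence the balls of generation $k$ that meet $B(x,r)$ have total surface area at most $(\beta_n+1/k)r^{n-1}$. If $r=r_k$, there is only one such ball, and its area is at most $r^{n-1}/k$. These closed balls lie in $B(x,2r)$ and cover $A\cap B(x,r)$, so their total area is an upper bound for $\rcapa_1(A\cap B(x,r),B(x,2r))$. This proves \eqref{eq:example}.

Since each replacement preserves the total surface area, there is a measure $\nu$ on $A$ that gives each ball of the construction a mass equal to its surface area. By the above, $\nu(B(x,r))\le(\beta_n+1)r^{n-1}$ for $x\in A$ and $r\le r_1$. Thus $A$ has positive $(n-1)$-dimensional Hausdorff measure, which is equivalent to $\capa_1(A)>0$ by \cite[Theorems 4.3 and 5.1]{HaKi}.
\end{example}

\begin{remark}
We have not optimized the constant $64$. By \eqref{eq:caps}, for $n\ge 3$ it cannot be replaced in Theorem \ref{thm:trace} by any number smaller than $1$. The proof of Theorem \ref{thm:Euclidean} converts any improvement of this constant into the same improvement of the lower bound for $c_n$. When $n=3$, equality holds in \eqref{eq:caps} for all $r\le2$, and it would be interesting to know whether the resulting bound $c_3\le3/4$ is exact.
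\end{remark}

\end{document}
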